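\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,geometry,hyperref}

\theoremstyle{definition}
\newtheorem{Defn}{Definition}[section]
\theoremstyle{plain}
\newtheorem{Lemma}[Defn]{Lemma}
\newtheorem{prop}[Defn]{Proposition}
\newtheorem{theorem}[Defn]{Theorem}
\newtheorem{Corollary}[Defn]{Corollary}
\newtheorem{main}{Theorem}
\theoremstyle{remark}
\newtheorem{Example}[Defn]{Example}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\hAut}{hAut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\cro}{cr}
\DeclareMathOperator*{\colim}{colim}
\DeclareMathOperator*{\holim}{holim}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\sF}{\mathsf{F}}
\newcommand{\Ab}{\mathsf{Ab}}
\newcommand{\Aug}{\mathfrak{I}}

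\title[Automorphisms of free nilpotent groups]{Stable homology of automorphism groups of free nilpotent groups, with applications to Waldhausen's $A(\ast)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The stable homology of the automorphism groups of free nilpotent groups is known rationally. We identify it integrally.
For every nilpotent variety $\V$ of groups, we prove that the algebraic $K$-theory of the finitely generated free $\V$-groups is the $K$-theory of a connective ring spectrum, the stabilization of $\V$.
The proof compares a free $\V$-group with its simplicial suspensions, and uses functor homology to show that the difference has no stable homology.
As the class tends to infinity, the $K$-theories of free nilpotent groups converge to Waldhausen's $A(\ast)$, although free groups themselves give the sphere spectrum.
Passing from class $c-1$ to class $c$ changes the stable homology exactly when $c$ is a prime power.
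Finally, $A(\ast)$ is already obtained from the homotopy automorphisms of wedges of $d$-spheres for any single $d\geq 2$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivating questions}

For a nontrivial variety $\V$ of groups, let $\sF^{\V}_n$ be its free group of rank $n$, and let $\bF_{\V}$ be the category of these groups and all homomorphisms.
We write $\bF$ for this category when $\V$ consists of all groups, and $\bN_c$ when $\V$ consists of the nilpotent groups of class at most $c$.
Set
$$\Aut_\infty(\bF_\V):=\colim_n \Aut(\sF_n^{\V}).$$
The \emph{algebraic $K$-theory} $K(\bF_\V)$ is the connective spectrum obtained by group completing the groupoid of isomorphisms of $\bF_\V$ under the coproduct.
The base component of its infinite loop space has the homology of $\Aut_\infty(\bF_\V)$.
Nilpotentization gives a tower of spectra, which is considered by Bohmann and Szymik \cite{BS}:
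$$K(\bF)\longrightarrow\cdots\longrightarrow K(\bN_c)\longrightarrow\cdots\longrightarrow K(\bN_2)\longrightarrow K(\bN_1).$$
Its right end is Quillen's $K(\Z)$. Its left end is the sphere spectrum $\Sp$, by Galatius' theorem \cite{Gal}.
Two questions concern what lies in between:
\begin{enumerate}
\item[(Q1)] what is the spectrum $K(\bN_c)$, and how does the integral homology of $\Aut_\infty(\bN_c)$ depend on $c$?
\item[(Q2)] what is the homotopy limit of the spectra $K(\bN_c)$?
\end{enumerate}

Szymik \cite{Sz14} proved homological stability for each $c$, so (Q1) asks for the homology of the automorphism group of a free nilpotent group of large rank.
He then showed \cite{Sz19} that $\Aut_\infty(\bN_c)\to\GL_\infty(\Z)$ is a rational homology isomorphism.
To our knowledge, the integral question has remained open for every $c\geq2$, and so has (Q2).
We answer both.

\subsection{Main results}

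Schwede \cite{Sch} associates with $\V$ a connective ring spectrum, which we denote by $\Sp_\V$.
Its homotopy groups are
$$\pi_i\Sp_\V=\colim_k\pi_{i+k}\V[S^k],$$
where $\V[S^k]$ is the free simplicial $\V$-group on the pointed $k$-sphere.
The variety of all groups gives $\Sp$, and that of abelian groups gives $H\Z$.
Suspension defines a map $K(\bF_\V)\to K(\Sp_\V)$, natural in $\V$; see Section \ref{sec:stab}.

\begin{main}[see Theorem \ref{thm:susp}]\label{A}
If $\V$ is nilpotent, then $K(\bF_\V)\to K(\Sp_\V)$ is an equivalence.
In particular,
$$H_*(\Aut_\infty(\bF_\V);\Z)\cong H_*(B\GL_\infty(\Sp_\V);\Z).$$
\end{main}

The hypothesis cannot be dropped: for all groups, the map is the unit $\Sp\to K(\Sp)$.

Polynomial coefficients contribute nothing further.
The next theorem is the analogue of the vanishing theorems of Betley \cite{Bet} for general linear groups and of Djament and Vespa \cite{DV} for free groups.

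\begin{main}[see Section \ref{sec:coeff}]\label{B}
Let $\V$ be nilpotent, and let $F:\bF_\V\to\Ab$ be a polynomial functor that vanishes on the trivial group. Then
$$H_*\big(\Aut_\infty(\bF_\V);\colim_nF(\sF^\V_n)\big)=0.$$
\end{main}

\subsection{Free nilpotent groups and $A(\ast)$}

Write $\Sp_c$ for the ring spectrum of the variety of nilpotent groups of class at most $c$.
Theorem \ref{A} gives $K(\bN_c)\simeq K(\Sp_c)$, which answers the first half of (Q1).
Let $A(\ast)=K(\Sp)$ be Waldhausen's algebraic $K$-theory of a point \cite{Wal85}.
The answer to (Q2) is as follows.

\begin{main}\label{C}
There is an equivalence $\holim_cK(\bN_c)\simeq A(\ast)$.
More precisely, for $i\geq1$ and $c\geq2^{i-1}$, we have
$$K_i(\bN_c)\cong\pi_iA(\ast),\qquad H_i(\Aut_\infty(\bN_c);\Z)\cong H_i(\Omega_0^\infty A(\ast);\Z).$$
In the same range, $H_i(\Aut_\infty(\bF);\Z)\to H_i(\Aut_\infty(\bN_c);\Z)$ is split injective.
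\end{main}

The proof is in Section \ref{sec:limit}.
By Waldhausen's splitting $A(\ast)\simeq\Sp\vee\mathrm{Wh}^{\mathrm{Diff}}(\ast)$ \cite{Wal87}, the difference between free groups and free nilpotent groups of large class is the smooth Whitehead spectrum of a point.
For example, $\pi_3\mathrm{Wh}^{\mathrm{Diff}}(\ast)=\Z/2$ by \cite{BW}. Hence $K_3(\bN_c)\cong\Z/24\oplus\Z/2$ for $c\geq4$, while $K_3(\Z)\cong\Z/48$.

The next theorem settles the second half of (Q1). It is proved in Section \ref{sec:classes}.

\begin{main}\label{D}
Let $c\geq2$.
The homomorphism $\Aut_\infty(\bN_c)\to\Aut_\infty(\bN_{c-1})$ is an integral homology isomorphism if and only if $c$ is not a prime power.
If $c$ is a power of the prime $p$, it is a homology isomorphism with coefficients in $\Z[1/p]$.
\end{main}

Thus classes $5$ and $6$ have the same stable homology, and Szymik's rational isomorphism holds as soon as the primes $p\leq c$ are inverted.

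Waldhausen \cite{Wal85} describes $\Omega_0^\infty A(\ast)$ as the plus construction of $\colim_{n,d}B\hAut_*(\bigvee_nS^d)$, where $\hAut_*$ denotes the pointed homotopy automorphisms.
For fixed $d$, the Freudenthal theorem gives an approximation in a range of degrees only.
Our results show that the colimit over $d$ is unnecessary.

\begin{main}[see Section \ref{sec:limit}]\label{E}
For every $d\geq2$, the map
$$\colim_nB\hAut_*\Big(\bigvee_nS^d\Big)\longrightarrow\Omega^\infty_0A(\ast)$$
is an integral homology isomorphism.
\end{main}

\subsection{The method and earlier work}

The proof of Theorem \ref{B} uses Kim's paper \cite{Kim}.
There, polynomial degree is encoded by an ideal of the linearized category.
This ideal is generated by cross-effect idempotents and, for relatively free groups, consists of powers of augmentation ideals.
Kim uses it to compare polynomial functors across nilpotency classes, and does not treat stable homology.

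For Theorem \ref{A}, we compare $\bF_\V$ with its suspensions.
The automorphisms of a $k$-fold suspension of $\sF_n^\V$ form a simplicial group whose group of vertices is $\Aut(\sF_n^\V)$.
In each simplicial degree, the additional automorphisms are built from groups $\Hom(X,D(X))$, where $X$ is the abelianization and $D$ is a sum of cross effects of order at least two.
The homology of such groups reduces to bifunctors that are killed by a polynomiality ideal in one variable and are resolved by its generators in the other.
These bifunctors have no stable homology.

Several ingredients are due to others.
The basic vanishing lemma is Pirashvili's \cite{Pir}, and we pass from functor homology to group homology by Scorichenko's theorem \cite{FP,Dja}.
Reducing to $\GL_\infty(\Z)$ by means of functor homology is the approach of Szymik \cite{Sz19} in the rational case.
The ring spectra $\Sp_c$, and their convergence to $\Sp$ as a consequence of Curtis' theorem \cite{Cur}, appear in \cite{Sch}.
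The new step is the comparison with suspensions in Section \ref{sec:susp}.

We do not compute $K_i(\Sp_c)$ in all degrees; for $c=1$ this is the $K$-theory of the integers.
Theorem \ref{A} does make the trace methods of \cite{DGM} available for this computation.

\medskip
The paper is arranged as follows.
Section \ref{sec:van} proves a vanishing criterion for bifunctors.
Section \ref{sec:towers} applies it to extensions of general linear groups and proves Theorem \ref{B}.
Section \ref{sec:susp} proves Theorem \ref{A}.
Section \ref{sec:app} deduces Theorems \ref{C}, \ref{D} and \ref{E}.

\section*{Notation}

\begin{itemize}
\item $\Ab$ is the category of abelian groups. Homology is integral unless coefficients are shown.
\item $\gamma_jG$ is the lower central series of a group $G$, and $\Aug(G)\subset\Z[G]$ is the augmentation ideal.
\item $R$ is the quotient ring of $\Z$ whose additive group is $\sF_1^\V$. The abelianization of $\sF_n^\V$ is then $R^n$.
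\item $\bP$ is the category of the modules $R^n$, $n\geq0$.
\item The $K$-theory of a connective ring spectrum is formed from its finitely generated free modules. This is the usual connective $K$-theory if $\pi_0=\Z$, and it always agrees with it in positive degrees.
\end{itemize}

\section{Polynomiality ideals and bifunctors}\label{sec:van}

This section provides the homological tool for the rest of the paper, namely Proposition \ref{prop:sharp}.

\subsection{Recollections}

Let $\mathcal C$ be a category with finite coproducts and a zero object.
For $Z=Z_0\amalg\cdots\amalg Z_r$, let $e_i$ be the endomorphism of $Z$ that is zero on $Z_i$ and the identity on the other summands.
Consider the idempotent
$$\alpha_{Z_0,\dots,Z_r}:=(1-e_0)\cdots(1-e_r)\in\Z[\mathcal C(Z,Z)].$$
For a covariant or contravariant functor $F$ to $\Ab$, the image of $F(\alpha_{Z_0,\dots,Z_r})$ is the cross effect $\cro_{r+1}F(Z_0,\dots,Z_r)$ \cite{EML}.
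We say that $F$ has \emph{degree at most $r$} if $\cro_{r+1}F=0$.
It is \emph{polynomial} if this holds for some $r$, and \emph{reduced} if it vanishes on the zero object.
Cross effects are exact in $F$, and they are reduced in each variable.
For reduced $F$ and a finite set $S$, there is a natural decomposition
\begin{equation}\label{eq:cr}
F\Big(\coprod_{s\in S}Z_s\Big)\cong\bigoplus_{\emptyset\neq T\subset S}\cro_{|T|}F\big((Z_s)_{s\in T}\big).
\end{equation}

The two-sided ideal $\mathtt I^{(r)}_{\mathcal C}$ of $\Z\mathcal C$ generated by all $\alpha_{Z_0,\dots,Z_r}$ is the \emph{$r$-th polynomiality ideal}.

\begin{theorem}[{\cite[Section 5.1 and Theorem 4]{Kim}}]\label{thm:kim}
A functor has degree at most $r$ if and only if it is killed by $\mathtt I^{(r)}_{\mathcal C}$.
For $\mathcal C=\bF_\V$, the component of $\mathtt I^{(r)}_{\mathcal C}$ in
$\Z[\Hom(\sF^\V_m,\sF^\V_n)]=\Z[(\sF_n^\V)^{\times m}]$ is $\Aug((\sF_n^\V)^{\times m})^{r+1}$.
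\end{theorem}

A \emph{bifunctor} is a functor $B:\bP^{\mathrm{op}}\times\bP\to\Ab$.
It is \emph{polynomial} if it is so in each variable.
Its Hochschild homology $HH_*(\bP;B)$ is the homology of the standard complex with terms $\bigoplus_{X_0\to\cdots\to X_n}B(X_n,X_0)$.
We call $B$ \emph{acyclic} if $HH_*(\bP;B)=0$.
The following facts are standard.
\begin{enumerate}
\item[(H1)] Direct sums of acyclic bifunctors are acyclic. If two terms of a short exact sequence are acyclic, so is the third.
\item[(H2)] Let $C_\bullet$ be a non-negatively graded complex of acyclic bifunctors. If $H_i(C_\bullet)$ is acyclic for all $i>0$, then $H_0(C_\bullet)$ is acyclic.
\item[(H3)] For a contravariant functor $T$ and $Z\in\bP$, the Hochschild homology of $T(X)\otimes\Z[\Hom(Z,Y)]$ is $T(Z)$, concentrated in degree zero, naturally in $Z$.
\end{enumerate}
Indeed, the standard complex is exact in $B$ and commutes with direct sums, which gives (H1) and, by the hyperhomology spectral sequences, (H2). In (H3) the complex has an extra degeneracy.

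For a bifunctor $B$, set $B_\infty:=\colim_nB(R^n,R^n)$, using the projections in the first variable and the inclusions in the second.
This is a $\GL_\infty(R)$-module.

\begin{theorem}[Scorichenko; see \cite{FP,Dja}]\label{thm:sco}
If $B$ is a polynomial bifunctor, then the stable $K$-theory $K_*^{\mathrm{st}}(R;B_\infty)$ is isomorphic to $HH_*(\bP;B)$.
In particular, if $B$ is polynomial and acyclic, then $H_*(\GL_\infty(R);B_\infty)=0$.
\end{theorem}

Here stable $K$-theory is the homology of the homotopy fibre of $B\GL_\infty(R)\to B\GL_\infty(R)^+$, so the second assertion follows from the first by the Serre spectral sequence.
The references use finitely generated projective modules. Passing to free modules changes neither degrees nor Hochschild homology.

\subsection{A vanishing criterion}

Let $\mathcal B$ be a finite product of copies of $\Ab$.
Degrees of $\mathcal B$-valued functors are measured componentwise.

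\begin{Defn}
A functor $\Theta:\bP^{\mathrm{op}}\times\bP\to\mathcal B$ has \emph{type $(d,m)$} if
$$\Theta(X,Y)\cong E(X;Y,\dots,Y)$$
for a functor $E:\bP^{\mathrm{op}}\times\bP^{\times m}\to\mathcal B$ that has degree at most $d$ in the first variable and is reduced in each of the other $m$ variables.
\end{Defn}

The following is Pirashvili's vanishing lemma \cite{Pir}, in the form that we need.

\begin{Lemma}\label{lem:pir}
A bifunctor of type $(d,m)$ with $m>d$ is acyclic.
\end{Lemma}

\begin{proof}
Put $r=m-1$.
Let $\mathcal E$ be the class of functors $E(X;Y_0,\dots,Y_r)$ that are killed by $\mathtt I^{(r)}_{\bP}$ in $X$ and are reduced in each $Y_i$.
It is closed under subfunctors and direct sums.
Write $\bar P_Z(Y):=\Aug(\Hom(Z,Y))$.
For $E\in\mathcal E$, evaluation gives a map
$$\bigoplus_{Z_0,\dots,Z_r}E(X;Z_0,\dots,Z_r)\otimes\bar P_{Z_0}(Y_0)\otimes\cdots\otimes\bar P_{Z_r}(Y_r)\longrightarrow E(X;Y_0,\dots,Y_r).$$
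It is surjective, because the zero morphism acts as zero in each variable $Y_i$.
Its source, and hence its kernel, belongs to $\mathcal E$.
Thus $E$ has a left resolution by direct sums of functors $T(X)\otimes\bigotimes_i\bar P_{Z_i}(Y_i)$, with $T$ killed by $\mathtt I^{(r)}_{\bP}$.

Now set all $Y_i$ equal to $Y$. With $Z=\bigoplus_i Z_i$ and $\alpha=\alpha_{Z_0,\dots,Z_r}$, we have
$$\bar P_{Z_0}(Y)\otimes\cdots\otimes\bar P_{Z_r}(Y)=\Z[\Hom(Z,Y)]\,\alpha.$$
By (H3), the Hochschild homology of $T(X)\otimes\Z[\Hom(Z,Y)]\alpha$ is the image of $T(\alpha)$.
This is zero, since $\alpha\in\mathtt I^{(r)}_{\bP}$.
We conclude by (H1) and (H2).
\end{proof}

The next proposition extends the lemma to nonlinear expressions.

\begin{prop}\label{prop:sharp}
Let $\Theta_0,\Theta_1:\bP^{\mathrm{op}}\times\bP\to\mathcal B$ have types $(1,1)$ and $(d,d+1)$ respectively.
For every polynomial functor $\Phi:\mathcal B\to\Ab$, the bifunctor
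$$\Phi^\sharp:=\operatorname{coker}\big(\Phi\circ\Theta_0\longrightarrow\Phi\circ(\Theta_0\oplus\Theta_1)\big)$$
is acyclic.
\end{prop}

\begin{proof}
The map defining $\Phi^\sharp$ is naturally split injective, so $\Phi\mapsto\Phi^\sharp$ is exact.
We use induction on an upper bound $r$ for the degree of $\Phi$.
If $r=0$, then $\Phi^\sharp=0$.

Let $r\geq1$.
The functor $\Psi=\cro_r\Phi$ is additive in each of its $r$ variables.
Put $\Delta(V)=\Psi(V,\dots,V)$. Then
$$\Delta^\sharp\cong\bigoplus_{0\neq\epsilon\in\{0,1\}^r}\Psi(\Theta_{\epsilon_1},\dots,\Theta_{\epsilon_r}).$$
If $u$ entries of $\epsilon$ equal $1$, the corresponding summand has type
$$\big(r-u+ud,\ r-u+u(d+1)\big).$$
As $u\geq1$, Lemma \ref{lem:pir} shows that $\Delta^\sharp$ is acyclic.

The symmetric group $\Sigma_r$ acts on $\Delta$, and the folding map $V^{\oplus r}\to V$ induces an invariant map $\Delta\to\Phi$.
We have
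$$\cro_r\Delta(V_1,\dots,V_r)=\bigoplus_{\sigma\in\Sigma_r}\Psi(V_{\sigma(1)},\dots,V_{\sigma(r)}).$$
The group $\Sigma_r$ permutes these summands freely and transitively.
On the summand $\sigma=1$, the map $\cro_r\Delta\to\cro_r\Phi$ is the identity.
Since $\cro_r$ is exact, it therefore kills $H_i(\Sigma_r;\Delta)$ for $i>0$, as well as the kernel and the cokernel of $H_0(\Sigma_r;\Delta)\to\Phi$.
All these functors have degree at most $r-1$, so the induction hypothesis applies to them.

The bar complex of $\Sigma_r$ with coefficients in $\Delta^\sharp$ consists of acyclic bifunctors, and its homology is $H_*(\Sigma_r;\Delta)^\sharp$.
By (H2), $H_0(\Sigma_r;\Delta)^\sharp$ is acyclic.
By (H1), so is $\Phi^\sharp$.
\end{proof}

\section{Polynomial towers of groups}\label{sec:towers}

We now carry the criterion over to groups that are built from general linear groups in the same way as $\Aut(\sF_n^\V)$.

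\subsection{Stable homology of polynomial towers}

\begin{Defn}
A \emph{polynomial tower} $\Gamma$ is a sequence of groups and homomorphisms $\Gamma(0)\to\Gamma(1)\to\cdots$ with the following data:
\begin{enumerate}
\item surjections $\Gamma(n)\to\GL_n(R)$;
\item normal subgroups $U_1(n)\supset\cdots\supset U_{s+1}(n)=1$ of $\Gamma(n)$, where $U_1(n)$ is the kernel of this surjection and $s$ does not depend on $n$;
\item reduced polynomial functors $M_1,\dots,M_s$ from $\bP$ to $R$-modules, and isomorphisms
$$U_i(n)/U_{i+1}(n)\cong\Hom(R^n,M_i(R^n))$$
under which conjugation corresponds to the natural action of $\GL_n(R)$.
\end{enumerate}
All data are required to be compatible with the passage from $n$ to $n+1$.
We put $\Gamma_\infty:=\colim_n\Gamma(n)$.
\end{Defn}

\begin{prop}\label{prop:tower}
Let $\Gamma$ be a polynomial tower, and let $\Theta$ be a polynomial bifunctor of type $(d,d+1)$.
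For every reduced polynomial functor $\Psi:\Ab\to\Ab$, we have
$$H_*\big(\Gamma_\infty;(\Psi\circ\Theta)_\infty\big)=0.$$
\end{prop}

\begin{proof}
For $t_1,\dots,t_s\geq0$, define $\Phi:\Ab^{\times(s+1)}\to\Ab$ by
$$\Phi(V_1,\dots,V_s,V)=H_{t_1}\big(V_1;H_{t_2}(V_2;\cdots H_{t_s}(V_s;\Psi(V))\cdots)\big),$$
where all coefficient modules are trivial.
The group homology $H_t(V;W)$ is additive in $W$.
It has degree at most $t$ in $V$, since its $r$-th cross effect is the reduced $t$-th homology of a smash product of $r$ connected spaces.
Hence $\Phi$ is polynomial.

Put $A_i(X,Y)=\Hom(X,M_i(Y))$.
Apply the Hochschild--Serre spectral sequence successively to the abelian normal subgroups $U_s$, $U_{s-1}/U_s$, \dots, $U_1/U_2$ of the successive quotients of $\Gamma_\infty$.
At each step, the actions on the subgroup and on the coefficients factor through $\GL_\infty(R)$.
Since homology commutes with filtered colimits, it suffices to prove that
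$$H_*\big(\GL_\infty(R);\Phi(A_1,\dots,A_s,\Theta)_\infty\big)=0$$
for all $t_1,\dots,t_s$.

The functor $\Theta_0=(A_1,\dots,A_s,0)$ has type $(1,1)$, and $\Theta_1=(0,\dots,0,\Theta)$ has type $(d,d+1)$.
As $\Psi$ is reduced, $\Phi\circ\Theta_0=0$, so $\Phi(A_1,\dots,A_s,\Theta)=\Phi^\sharp$.
This bifunctor is acyclic by Proposition \ref{prop:sharp}.
It is polynomial, being a composite of polynomial functors.
Theorem \ref{thm:sco} finishes the proof.
\end{proof}

\begin{Corollary}\label{cor:ext}
Let $\Gamma$ be a polynomial tower, and let $\Theta$ be a polynomial bifunctor of type $(1,2)$.
For every extension $1\to\Theta_\infty\to\Gamma'\to\Gamma_\infty\to1$ that induces the natural action on $\Theta_\infty$, the map $\Gamma'\to\Gamma_\infty$ is a homology isomorphism.
\end{Corollary}

\begin{proof}
For $t>0$, apply Proposition \ref{prop:tower} with $\Psi=H_t(-;\Z)$.
It shows that the Hochschild--Serre spectral sequence is concentrated in the row $t=0$.
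\end{proof}

\subsection{Proof of Theorem \ref{B}}\label{sec:coeff}

From here to the end of Section \ref{sec:towers}, let $\V$ be nilpotent of class at most $c$.
The effect of a homomorphism on $\gamma_j/\gamma_{j+1}$ depends only on its abelianization.
Hence
$$L_j(R^n):=\gamma_j\sF_n^\V/\gamma_{j+1}\sF_n^\V$$
defines a functor from $\bP$ to $R$-modules.
It is a quotient of the $j$-th tensor power, so it is reduced and polynomial.

\begin{Example}\label{ex:aut}
The groups $\Aut(\sF_n^\V)$ form a polynomial tower, by the classical filtration of Andreadakis.
To see this, note that an endomorphism of a finitely generated nilpotent group that is bijective on the abelianization is surjective, and hence bijective.
So $\Aut(\sF_n^\V)\to\GL_n(R)$ is onto.

For $j\geq2$, let $W_j$ consist of the automorphisms that are the identity modulo $\gamma_j$.
Then $W_2$ is the kernel of the map to $\GL_n(R)$, and $W_{c+1}=1$.
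The formula
\begin{equation}\label{eq:johnson}
\tau(\phi)(x)=x^{-1}\phi(x)\bmod\gamma_{j+1}
\end{equation}
defines an equivariant homomorphism $\tau:W_j\to\Hom(R^n,L_j(R^n))$ with kernel $W_{j+1}$.
It is onto, since the free generators can be multiplied by arbitrary elements of $\gamma_j$.
\end{Example}

\begin{proof}[Proof of Theorem \ref{B}]
Let $F$ have degree at most $r$.
Define subfunctors $F^j\subset F$ by
$$F^j(\sF_n^\V)=\sum_m\Aug\big((\sF_n^\V)^{\times m}\big)^j\cdot F(\sF_m^\V).$$
Then $F^0=F$, and $F^{r+1}=0$ by Theorem \ref{thm:kim}.
Postcomposition with a morphism $\phi:\sF_n^\V\to\sF_{n'}^\V$ is the group homomorphism $\phi^{\times m}$.
For any group $G$, the quotient $\Aug(G)^j/\Aug(G)^{j+1}$ is naturally a quotient of $(G^{\mathrm{ab}})^{\otimes j}$.
Therefore the action of $\phi$ on $F^j/F^{j+1}$ depends only on $\phi^{\mathrm{ab}}$.

Thus $F^j/F^{j+1}$ comes from a reduced polynomial functor on $\bP$.
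Viewed as a bifunctor that is constant in the first variable, it has type $(0,1)$.
Apply Proposition \ref{prop:tower} to each of these quotients, with $\Psi$ the identity and with the tower of Example \ref{ex:aut}.
\end{proof}

\section{Suspensions of relatively free groups}\label{sec:susp}

In this section, we construct the map of Theorem \ref{A} and prove that it is an equivalence.

\subsection{Recollections on stabilization}\label{sec:stab}

Here $\V$ is any nontrivial variety.
Simplicial $\V$-groups form a pointed simplicial model category in which every object is fibrant \cite[Chapter II]{Qui}.
Let $\mathcal A_\V$ be its underlying $\infty$-category.
For a pointed simplicial set $K$, let $\V[K]$ be the simplicial group that is, in each degree, the free $\V$-group on the simplices other than the base point.
It is cofibrant.

We use the model $S^k=\Delta^k/\partial\Delta^k$ of the sphere, and write $n_+=\{*,1,\dots,n\}$.
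The $k$-fold suspension $\Sigma^k\sF_n^\V$ is represented by $\V[n_+\wedge S^k]$.
For $k\geq1$, this simplicial group is trivial in degrees below $k$, equals $\sF_n^\V$ in degree $k$, and has $\pi_k=R^n$.

Let $\bF^k_\V\subset\mathcal A_\V$ be the full subcategory on the objects $\Sigma^k\sF_n^\V$, $n\geq0$.
Then $\bF_\V^0=\bF_\V$.
Suspension preserves coproducts and gives functors
$$\bF_\V\longrightarrow\bF_\V^1\longrightarrow\bF_\V^2\longrightarrow\cdots\longrightarrow\bF_\V^\infty:=\colim_k\bF_\V^k.$$
The colimit of $\mathcal A_\V$ along suspension is a stable $\infty$-category \cite[Section C.1.1]{Lur}.
In it, $\bF^\infty_\V$ is the full subcategory of finite sums of copies of the image of $\sF_1^\V$.
The endomorphism ring spectrum of this object has homotopy groups $\colim_k\pi_{i+k}\V[S^k]$, so it is connective.
It is the ring spectrum $\Sp_\V$ of \cite{Sch}, and we may take this as the definition.
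Hence $\bF_\V^\infty$ is the $\infty$-category of finitely generated free $\Sp_\V$-modules.

For $0\leq k\leq\infty$, let $K(\bF_\V^k)$ be the group completion of the maximal subgroupoid of $\bF_\V^k$ under the coproduct.
Then $K(\bF_\V^\infty)=K(\Sp_\V)=\colim_kK(\bF_\V^k)$.
In each case $\pi_0=\Z$, and the group completion theorem \cite{MS} gives
\begin{equation}\label{eq:gc}
H_*\big(\Omega_0^\infty K(\bF_\V^k)\big)\cong\colim_nH_*\big(B\hAut(\Sigma^k\sF_n^\V)\big).
\end{equation}
If $\V'\subset\V$, the reflection onto $\V'$ induces a colimit-preserving functor $\mathcal A_\V\to\mathcal A_{\V'}$.
All these constructions are therefore natural in the variety.

Theorem \ref{A} is the case $k=\infty$ of the following statement.

\begin{theorem}\label{thm:susp}
If $\V$ is nilpotent, then $K(\bF_\V)\to K(\bF_\V^k)$ is an equivalence for every $1\leq k\leq\infty$.
\end{theorem}

The proof occupies the rest of this section.
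We assume that $\V$ has class at most $c$, and we fix integers $k\geq1$ and $q\geq0$.

\subsection{Maps into a functor of a sphere}

For $Y\in\bP$ and a finite pointed set $S$, let $Y[S]$ be the sum of copies of $Y$ indexed by $S\setminus\{*\}$.
Give $\Delta^q$ the base point $0$.
For a reduced functor $L$ from $\bP$ to $R$-modules, define
$$D_L(Y):=\{\text{pointed simplicial maps }S^k\wedge\Delta^q\to L(Y[S^k])\}.$$

\begin{Lemma}\label{lem:D}
The functor $D_L$ is a finite direct sum of functors $Y\mapsto\cro_tL(Y,\dots,Y)$ with $t\geq2$.
In particular, $D_L=0$ if $L$ is additive.
If $L$ is polynomial, then $\Hom(X,D_L(Y))$ is a polynomial bifunctor of type $(1,2)$.
\end{Lemma}

\begin{proof}
Let $C$ be the reduced normalized chain complex of $S^k\wedge\Delta^q$, and let $N$ be the normalized chain complex of $L(Y[S^k])$.
By the Dold--Kan correspondence, $D_L(Y)$ is the group of chain maps $C\to N$.

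The complex $C$ is bounded and exact, consists of finitely generated free abelian groups, and vanishes in degrees below $k$.
It is therefore a finite sum of complexes $\Z\xrightarrow{=}\Z$ placed in degrees $i$ and $i-1$, with $i>k$.
Chain maps from such a complex to $N$ are the same as elements of $N_i$.
So $D_L(Y)$ is, naturally in $Y$, a finite sum of groups $N_i$ with $i>k$.

Decompose $L(Y[S^k_i])$ by \eqref{eq:cr}, with summands indexed by the nonempty sets $T$ of $i$-simplices other than the base point.
Each degeneracy $s_h:S^k_{i-1}\to S^k_i$ is injective.
The image of the induced map is thus the sum of the summands with $T\subset\operatorname{im}s_h$.
Hence $N_i$, the quotient by the degenerate elements, is the sum of the summands for which $T$ lies in the image of no degeneracy.
For $i>k$ every $i$-simplex of $S^k$ is degenerate, so these sets satisfy $|T|\geq2$.

For the last assertion, observe that $\Hom(X,\cro_tL(Y_0,Y_1,\dots,Y_1))$ is additive in $X$ and reduced in both $Y_0$ and $Y_1$.
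\end{proof}

\subsection{The simplicial group of automorphisms}

Put $G=\V[n_+\wedge S^k]$ and $X=R^n$.
Then $G^{\mathrm{ab}}=X[S^k]$ and $\gamma_jG/\gamma_{j+1}G=L_j(X[S^k])$.

A $q$-simplex of the simplicial monoid $\operatorname{End}(G)$ is a family $\phi=(\phi_\sigma)$ of endomorphisms $\phi_\sigma:G_m\to G_m$, indexed by the simplices $\sigma\in\Delta^q_m$, $m\geq0$, and compatible with the simplicial operators.
Composition is computed separately for each $\sigma$.
Equivalently, $\phi$ is a pointed map $n_+\wedge S^k\wedge\Delta^q_+\to G$.

Since $G$ is trivial below degree $k$, a pointed map $S^k\to G$ is just an element of $G_k=\sF_n^\V$.
So the vertices of $\operatorname{End}(G)$ are the endomorphisms of $\sF_n^\V$, and their inclusion represents the functor $\Sigma^k$.
Restriction to the vertex $0\in\Delta^q$ gives a homomorphism of monoids
$$\varepsilon:\operatorname{End}(G)_q\longrightarrow\operatorname{End}(\sF_n^\V).$$
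Let $\Gamma_q(n):=\varepsilon^{-1}(\Aut(\sF_n^\V))$.

\begin{Lemma}\label{lem:group}
Let $\phi\in\operatorname{End}(G)_q$ and $g=\varepsilon(\phi)^{\mathrm{ab}}$.
Then $\phi_\sigma^{\mathrm{ab}}=g[S^k_m]$ for all $\sigma\in\Delta^q_m$.
The sets $\Gamma_q(n)$, $q\geq0$, form a simplicial group $\Gamma_\bullet(n)$, which is the union of the components of weak equivalences in $\operatorname{End}(G)$.
\end{Lemma}

\begin{proof}
The family $\phi^{\mathrm{ab}}$ and the constant family defined by $g$ agree over the vertex $0$.
Their difference is thus an element of $\Hom(X,D_{\mathrm{id}}(X))$, which is zero by Lemma \ref{lem:D}.
In particular, $g$ is constant on each component of $\operatorname{End}(G)$.

If $g$ is invertible, then each $\phi_\sigma$ is an automorphism, as in Example \ref{ex:aut}.
The inverses form a compatible family, so $\phi$ is invertible.
If $g$ is not invertible, then the vertices of $\phi$ are not weak equivalences, since they induce $g$ on $\pi_kG=X$.
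\end{proof}

Consequently, $B\Gamma_\bullet(n)$ is a model for $B\hAut(\Sigma^k\sF_n^\V)$.
Let $U_j(n)$, for $j\geq2$, consist of those $\phi\in\Gamma_q(n)$ for which $\varepsilon(\phi)=1$ and every $\phi_\sigma$ is the identity modulo $\gamma_j$.
These are normal subgroups of $\Gamma_q(n)$, and $U_{c+1}(n)=1$.
By Lemma \ref{lem:group}, $U_2(n)$ is the whole kernel of $\varepsilon$.

\begin{Lemma}\label{lem:layers}
For $j\geq2$, there are isomorphisms
$$U_j(n)/U_{j+1}(n)\cong\Hom\big(X,D_{L_j}(X)\big),$$
compatible with the passage from $n$ to $n+1$, under which conjugation corresponds to the natural action of $\GL_n(R)$.
\end{Lemma}

\begin{proof}
Let $\phi\in U_j(n)$, and apply \eqref{eq:johnson} to each $\phi_\sigma$.
This gives a compatible family of homomorphisms $X[S^k_m]\to L_j(X[S^k_m])$ which vanishes over the vertex $0$.
Such a family is the same as an element $\tau(\phi)\in\Hom(X,D_{L_j}(X))$.
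As in Example \ref{ex:aut}, $\tau$ is a homomorphism with kernel $U_{j+1}(n)$.
For $\psi\in\Gamma_q(n)$, we have
$$\tau(\psi\phi\psi^{-1})_\sigma=L_j(\psi_\sigma^{\mathrm{ab}})\circ\tau(\phi)_\sigma\circ(\psi_\sigma^{\mathrm{ab}})^{-1}.$$
By Lemma \ref{lem:group}, this is the natural action of $\varepsilon(\psi)^{\mathrm{ab}}\in\GL_n(R)$.
The passage to $n+1$ extends $\phi$ by the identity on the new generators, which gives the asserted compatibility.

It remains to prove that $\tau$ is onto.
An element of its target is a tuple $u_1,\dots,u_n$ of pointed maps $S^k\wedge\Delta^q\to L_j(X[S^k])$.
The surjection of simplicial groups $\gamma_jG\to L_j(X[S^k])$ is a Kan fibration, and $S^k\wedge\Delta^q$ is weakly contractible.
Hence each $u_i$ lifts to a pointed map $\tilde u_i:S^k\wedge\Delta^q\to\gamma_jG$.
Define $\phi:n_+\wedge S^k\wedge\Delta^q_+\to G$ by
$$\phi(i,x,\sigma)=(i,x)\cdot\tilde u_i(x,\sigma),$$
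where $(i,x)$ is regarded as a generator of $G$.
Then $\phi\in U_j(n)$ and $\tau(\phi)=(u_1,\dots,u_n)$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:susp}}

\begin{proof}
Let $k$ be finite, and fix $q$.
For $2\leq j\leq c+1$, put $\Gamma^{(j)}(n)=\Gamma_q(n)/U_j(n)$.
Then $\Gamma^{(2)}(n)=\Aut(\sF_n^\V)$ and $\Gamma^{(c+1)}(n)=\Gamma_q(n)$.
By Example \ref{ex:aut} and Lemmas \ref{lem:D} and \ref{lem:layers}, each $\Gamma^{(j)}$ is a polynomial tower, with functors
$$L_2,\dots,L_c,\ D_{L_2},\dots,D_{L_{j-1}}.$$
The kernel of $\Gamma^{(j+1)}_\infty\to\Gamma_\infty^{(j)}$ is $\Theta_\infty$, where $\Theta(X,Y)=\Hom(X,D_{L_j}(Y))$ has type $(1,2)$.
By Corollary \ref{cor:ext}, this map is a homology isomorphism.
Composing over $j$, we find that
$$\varepsilon:\colim_n\Gamma_q(n)\longrightarrow\Aut_\infty(\bF_\V)$$
is a homology isomorphism.
Hence so is its section, the iterated degeneracy.

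This holds for every $q$.
The inclusion of the constant simplicial group $\Aut_\infty(\bF_\V)$ into $\colim_n\Gamma_\bullet(n)$ is therefore a homology isomorphism in each simplicial degree.
By the spectral sequence of a bisimplicial set, it induces a homology isomorphism of classifying spaces.
By \eqref{eq:gc}, the map $\Omega_0^\infty K(\bF_\V)\to\Omega_0^\infty K(\bF_\V^k)$ is a homology isomorphism.
Both sides are connected infinite loop spaces, so it is an equivalence.
The map on $\pi_0=\Z$ is the identity.
This proves the theorem for finite $k$, and the case $k=\infty$ follows by taking the colimit.
\end{proof}

\section{Application to free nilpotent groups}\label{sec:app}

We now specialize to $\bN_c$.
We write $\bF^k$ and $\bN_c^k$ for the $\infty$-categories of Section \ref{sec:stab} attached to all groups and to groups of class at most $c$.
Simplicial groups model pointed connected spaces, and $\Sigma^k\sF_n$ corresponds to $\bigvee_nS^{k+1}$.
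In particular, $K(\bF^\infty)=K(\Sp)=A(\ast)$.

\subsection{Proofs of Theorems \ref{C} and \ref{E}}\label{sec:limit}

We need the following connectivity theorem.

\begin{theorem}[Curtis \cite{Cur}]\label{thm:curtis}
If $G$ is an $m$-connected free simplicial group with $m\geq0$, then $\gamma_rG$ is $\lceil m+\log_2r\rceil$-connected.
\end{theorem}

\begin{Lemma}\label{lem:conn}
Let $\ell=\lceil\log_2(c+1)\rceil$ and $1\leq k\leq\infty$.
The map $\Omega^\infty_0K(\bF^k)\to\Omega^\infty_0K(\bN_c^k)$ induces isomorphisms on $H_i$ and on $\pi_i$ for $i\leq\ell$.
\end{Lemma}

\begin{proof}
Let $k$ be finite, and let $G$ be the free simplicial group on $n_+\wedge S^k$.
It is $(k-1)$-connected, so $\gamma_{c+1}G$ is $(k-1+\ell)$-connected.
The map from the endomorphisms of $G$ to those of $G/\gamma_{c+1}G$ is
$$(\Omega^kG)^{\times n}\longrightarrow\big(\Omega^k(G/\gamma_{c+1}G)\big)^{\times n}.$$
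It is therefore $\ell$-connected.
As $\ell\geq1$, it is bijective on $\pi_0$, and so it restricts to an $\ell$-connected map on the invertible components.
The map of classifying spaces is $(\ell+1)$-connected for every $n$.

By \eqref{eq:gc}, the map in the statement is an isomorphism on $H_i$ for $i\leq\ell$ and is onto for $i=\ell+1$.
It is a map of connected infinite loop spaces, so the same holds for homotopy groups by Whitehead's theorem.
The case $k=\infty$ follows by taking the colimit.
\end{proof}

Note that $i\leq\ell$ if and only if $c\geq2^{i-1}$.

\begin{proof}[Proof of Theorem \ref{C}]
By Theorem \ref{A} and its naturality, the tower $\{K(\bN_c)\}_c$ is equivalent to $\{K(\Sp_c)\}_c$.
By Lemma \ref{lem:conn} with $k=\infty$, the map $A(\ast)\to K(\Sp_c)$ induces isomorphisms on $\pi_i$ and on $H_i(\Omega_0^\infty(-))$ for $c\geq2^{i-1}$.
This gives the stated isomorphisms and the equivalence $A(\ast)\simeq\holim_cK(\bN_c)$.

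By naturality again, the map $K(\bF)\to K(\bN_c)\simeq K(\Sp_c)$ factors through $A(\ast)$.
The inclusions of the symmetric groups give an equivalence $\Sp\simeq K(\bF)$ \cite{Gal}.
Under it, $K(\bF)\to A(\ast)$ is the unit map, which has a retraction \cite{Wal87}.
The last assertion follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{E}]
Put $k=d-1\geq1$, and consider the commutative square
$$
\begin{array}{ccc}
K(\bF^k)&\longrightarrow&K(\bF^\infty)\\
\big\downarrow&&\big\downarrow\\
K(\bN_c^k)&\longrightarrow&K(\bN_c^\infty).
\end{array}
$$
The bottom map is an equivalence by Theorem \ref{thm:susp}.
By Lemma \ref{lem:conn}, both vertical maps are isomorphisms on $\pi_i$ when $c\geq2^{i-1}$.
Since $c$ is arbitrary, the top map is an equivalence.
Now use \eqref{eq:gc}.
\end{proof}

\subsection{Proof of Theorem \ref{D}}\label{sec:classes}

Let $c\geq2$.
For free nilpotent groups, $L_c(Y)$ is the component of degree $c$ of the free Lie ring on $Y$.
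For a reduced functor $L$ on free abelian groups, let
$$\pi_i^{\mathrm{st}}L:=\colim_k\pi_{i+k}L(\Z[S^k])$$
be its stable derived functors \cite{DP}.
The fibre of $\Sp_c\to\Sp_{c-1}$ has homotopy groups $\pi_i^{\mathrm{st}}L_c$.
They vanish for $i\leq0$, because $L_c(\Z)=0$.

The following lemma is classical; it goes back to \cite{DP} and \cite{BCK}.
We include the deduction for completeness.

\begin{Lemma}\label{lem:lie}
If $c$ is not a prime power, then $\pi_*^{\mathrm{st}}L_c=0$.
If $c$ is a power of the prime $p$, then $\pi_*^{\mathrm{st}}L_c$ is nonzero and is killed by $p$.
\end{Lemma}

\begin{proof}
For $0<j<c$, let $E_j(Y_0,Y_1)$ be the summand of $L_c(Y_0\oplus Y_1)$ of degree $j$ in $Y_0$.
The diagonal and the folding map give a composite
$$L_c(Y)\longrightarrow E_j(Y,Y)\longrightarrow L_c(Y),$$
which is multiplication by $\binom cj$.
The functor $E_j$ is reduced in both variables.
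By the Eilenberg--Zilber theorem, $E_j(\Z[S^k],\Z[S^k])$ has no homotopy below degree $2k$.
Hence $\binom cj$ kills $\pi_*^{\mathrm{st}}L_c$.
The greatest common divisor of these binomial coefficients is $p$ if $c$ is a power of $p$, and is $1$ otherwise.

Let $c=p^a$, and let $L^{\mathrm{res}}_j(Y)$ be the component of degree $j$ of the free restricted Lie algebra on $Y/p$.
The $p$-th power map gives an exact sequence
$$0\longrightarrow L_{p^a}/p\longrightarrow L^{\mathrm{res}}_{p^a}\longrightarrow L^{\mathrm{res}}_{p^{a-1}}\longrightarrow0.$$
By \cite{BCK}, $\pi_*^{\mathrm{st}}L^{\mathrm{res}}_{p^a}$ is the part $\Lambda^a$ of length $a$ of the lambda algebra.
It is finite dimensional in each degree, with the admissible monomials of length $a$ as a basis.
If $\pi_*^{\mathrm{st}}L_{p^a}$ were zero, then $\Lambda^a$ and $\Lambda^{a-1}$ would be isomorphic as graded vector spaces.

Appending the generator of degree zero to an admissible monomial gives an admissible monomial.
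This embeds the basis of $\Lambda^{a-1}$ into that of $\Lambda^a$, preserving degrees.
The image misses the admissible monomial $\lambda_1^a$, where $\lambda_1$ is the generator of degree $2p-3$.
So the dimensions differ in degree $a(2p-3)$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{D}]
By Theorem \ref{A}, it suffices to study the effect on homology of
$$f:B\GL_\infty(\Sp_c)\longrightarrow B\GL_\infty(\Sp_{c-1}).$$
The homotopy fibre of $f$ is simply connected.
Its homotopy group in degree $i+1$ is the group $M_\infty(\pi_i^{\mathrm{st}}L_c)$ of matrices with finitely many nonzero entries.
The fundamental group $\GL_\infty(\Z)$ acts on it by conjugation.

If $c$ is not a prime power, then the fibre is contractible by Lemma \ref{lem:lie}.
If $c=p^a$, then its homotopy groups are killed by $p$, so $f$ is a homology isomorphism with coefficients in $\Z[1/p]$.
In this case, let $m\geq1$ be the least integer with $\pi_m^{\mathrm{st}}L_c\neq0$.
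By the relative Hurewicz theorem, the relative homology of $f$ in degree $m+2$ is the group of coinvariants
$$M_\infty(\pi_m^{\mathrm{st}}L_c)_{\GL_\infty(\Z)}.$$
The trace maps it onto $\pi_m^{\mathrm{st}}L_c\neq0$, as in Waldhausen's computation of the first relative $K$-group \cite{Wal78}.
Hence $f$ is not an integral homology isomorphism.
\end{proof}

\end{document}
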